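# The Entropy Function of Extremal Black Holes without Symmetry Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sen's entropy function, and its derivations from Wald's Noether charge, presuppose a near-horizon geometry with the symmetry of $AdS_2$. In higher-derivative theories this symmetry has been known only under extra hypotheses, such as staticity or sufficiently many rotational symmetries. We remove these hypotheses. We consider Einstein gravity coupled to scalars and Abelian gauge fields in any dimension, corrected by an arbitrary covariant term $\varepsilon\mathbf L_1$ with field equations of order $m$. On every compact extremal horizon, the deviation $D$ from the enhanced symmetry obeys $\|D\|_{L^2}\le C\varepsilon\|D\|_{H^{m-2}}$. The symmetry is therefore exact at small finite coupling in Lovelock and Horndeski theories, and holds to all orders in $\varepsilon$ in general. An example shows that it need not be exact when $m>2$. The entropy formula, the entropy function and the attractor mechanism follow with no symmetry assumed on the horizon cross-section.

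## I. Introduction

The attractor mechanism makes the entropy of an extremal black hole independent of the asymptotic values of the moduli. It was found for supersymmetric black holes [1], and Sen showed that it needs neither supersymmetry nor a two-derivative action [2]. Suppose the near-horizon geometry is $AdS_2\times S^{n-2}$, and let $f$ be the Lagrangian density integrated over the sphere. The horizon fields then extremize

$$\mathcal E=2\pi\,(e^Iq_I-f), \tag{1.1}$$

where $e^I$ and $q_I$ are the electric fields and charges. The extremum is the Wald entropy [3,4].

Cai and Cao [5] obtained this result directly from the Noether charge. For a static, spherically symmetric black hole with $-g_{tt}=g^{rr}=N(r)$ they found

$$S_{BH}=\frac{4\pi}{N''(r_H)}\big(\tilde e^Iq_I-\tilde f(r_H)\big). \tag{1.2}$$

The entropy function was extended to rotating black holes in [6]. Hajian, Seraj and Sheikh-Jabbari [7] gave a Noether charge derivation for geometries with $SL(2,\mathbb R)\times U(1)^N$ symmetry.

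In all of these works the $AdS_2$ symmetry is an input, whereas extremality guarantees only two of its three generators. Kunduri, Lucietti and Reall [8] derived the third, to all orders in the higher-derivative couplings, for horizons with $n-3$ commuting rotational symmetries. Dunajski and Lucietti [9] discovered that in vacuum Einstein gravity no rotational symmetry needs to be assumed. Their theorem was completed and extended in [10,11], and Colling [12] proved it for any matter obeying the null energy condition. Kamiński and Szereszewski [13] have given a geometric proof under the same condition.

Higher-derivative terms do not in general obey that condition, so these theorems do not apply to the theories for which the entropy function was designed. The rigidity theorem for effective field theories in [14] concerns non-extremal horizons. To our knowledge it has remained open whether higher-derivative corrections can produce extremal horizons that the entropy function misses.

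In this paper we show that they cannot, to any order in perturbation theory. For theories with second-order field equations we show it at finite small coupling. The main tool is an exact identity for the symplectic flux through the horizon, which holds in every covariant Lagrangian theory and takes the place of the energy condition.

We borrow several ideas. The candidate Killing vector is that of [9], and our treatment of the warp factor is a quantitative version of an argument in [10]. The positivity of the Einstein symplectic flux is familiar from the canonical energy of Hollands and Wald [15]. Dominating higher-derivative terms by a positive quadratic Einstein term is the strategy used for the second law in [16].

Section II collects the covariant phase space formulas we need. Section III extends (1.2) to an arbitrary extremal horizon, with a remainder that measures the failure of the $AdS_2$ symmetry. Section IV proves the estimate that removes this remainder. Section V treats the entropy function and the attractor mechanism, and Section VI concludes.

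## II. Noether charge and symplectic current

We work in $n\ge3$ dimensions with $16\pi G=1$. The fields $\phi=(g_{\mu\nu},\Phi^s,A^I_\mu)$ are a metric, neutral scalars and $U(1)$ connections with curvatures $F^I$, all smooth. The Lagrangian is $\mathbf L=\mathbf L_0+\varepsilon\mathbf L_1$ with $0\le\varepsilon\le1$ and

$$\mathbf L_0=\Big(R-V-\tfrac12G_{st}\nabla_\mu\Phi^s\nabla^\mu\Phi^t-\tfrac14\mathcal N_{IJ}F^I_{\mu\nu}F^{J\mu\nu}\Big)\mathrm{vol}_g+\mathbf L_{\rm top}. \tag{2.1}$$

The potential $V(\Phi)$ is arbitrary, and $G(\Phi)$ and $\mathcal N(\Phi)$ are positive definite. The optional term $\mathbf L_{\rm top}$ is $\vartheta_{I\cdots J}(\Phi)F^I\wedge\cdots\wedge F^J$ for even $n$, and an Abelian Chern–Simons form for odd $n$.

The correction $\mathbf L_1$ is any local Lagrangian, smooth in its arguments and in $\varepsilon$, whose Euler–Lagrange expressions are covariant, gauge invariant and of order at most $m$, where $m\ge2$. The Einstein equation reads

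$$R_{\mu\nu}-\mathcal S_{\mu\nu}=\varepsilon\,\mathcal T_{\mu\nu}, \tag{2.2}$$

where $\mathcal T$ comes from $\mathbf L_1$ and

$$\mathcal S_{\mu\nu}=\tfrac12G_{st}\nabla_\mu\Phi^s\nabla_\nu\Phi^t+\tfrac12\mathcal N_{IJ}F^I_{\mu\rho}F^J_\nu{}^{\rho}+\frac{g_{\mu\nu}}{n-2}\Big(V-\tfrac14\mathcal N_{IJ}F^I_{\rho\sigma}F^{J\rho\sigma}\Big).$$

A gauge parameter is a pair $\hat\zeta=(\zeta,\lambda^I)$ consisting of a vector field and functions. It acts by

$$\delta_{\hat\zeta}\phi=\big(\mathcal L_\zeta g,\ \zeta(\Phi^s),\ \zeta\cdot F^I+d\lambda^I\big). \tag{2.3}$$

If $\phi$ is a solution, covariance implies that every $\delta_{\hat\zeta}\phi$ solves the linearized equations.

For statements about the entropy we assume, as in [5], that $\mathbf L$ itself is covariant and gauge invariant. This excludes Chern–Simons terms from those statements only. Write $\delta\mathbf L=\mathbf E\,\delta\phi+d\mathbf\Theta(\delta\phi)$. The Noether current then satisfies, off shell [4,17],

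$$\mathbf\Theta(\delta_{\hat\zeta}\phi)-\zeta\cdot\mathbf L=d\mathbf Q[\hat\zeta]+\mathbf C[\hat\zeta]. \tag{2.4}$$

The constraint $\mathbf C$ is linear and algebraic in $\hat\zeta$ and vanishes on shell. The Noether charge can be chosen in the form

$$\mathbf Q[\hat\zeta]=\lambda^I\mathbf\Pi_I+\zeta^\mu\mathbf W_\mu+\mathbf\Sigma^{\mu\nu}\nabla_{[\mu}\zeta_{\nu]},$$

with local covariant coefficients. Here $\mathbf\Sigma$ is determined by the functional derivative $E_R^{\mu\nu\rho\sigma}$ of the Lagrangian with respect to the Riemann tensor. If a symmetry $\hat\zeta$ vanishes on a surface $\mathcal H$ with binormal $\boldsymbol\epsilon_{\mu\nu}$, and acts there as a unit boost, then

$$2\pi\oint_{\mathcal H}\mathbf Q[\hat\zeta]=-2\pi\oint_{\mathcal H}E_R^{\mu\nu\rho\sigma}\boldsymbol\epsilon_{\mu\nu}\boldsymbol\epsilon_{\rho\sigma}\equiv S_{BH}. \tag{2.5}$$

As in [2,5], the second integral defines the entropy of an extremal horizon.

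We also need a symplectic current, and here Chern–Simons terms are allowed. This is an antisymmetric bilinear $(n-1)$-form $\boldsymbol\omega=\boldsymbol\omega_0+\varepsilon\boldsymbol\omega_1$, with covariant coefficients, such that

$$d\boldsymbol\omega(\delta_1\phi,\delta_2\phi)=\delta_2\mathbf E\;\delta_1\phi-\delta_1\mathbf E\;\delta_2\phi. \tag{2.6}$$

The linearized Euler–Lagrange operator of $\mathbf L_1$ is formally self-adjoint. Integrating by parts covariantly and antisymmetrizing therefore produces $\boldsymbol\omega_1$. Each of its terms has at most $m-1$ derivatives in total on the two variations.

For $\boldsymbol\omega_0$ we take the standard current. We need it only at points where $\delta_1\phi=0$. Apart from the contribution of $\mathbf L_{\rm top}$, its dual vector at such a point is

$$\omega_0^\mu=P^{\mu\nu\rho\sigma\kappa\tau}\delta_2g_{\nu\rho}\nabla_\sigma\delta_1g_{\kappa\tau}-G_{st}\,\delta_2\Phi^s\nabla^\mu\delta_1\Phi^t-\mathcal N_{IJ}\,\delta_2A^I_\nu\,(d\delta_1A^J)^{\mu\nu}, \tag{2.7}$$

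where [15]

$$P^{\mu\nu\rho\sigma\kappa\tau}=g^{\mu\kappa}g^{\tau\nu}g^{\rho\sigma}-\tfrac12g^{\mu\sigma}g^{\nu\kappa}g^{\tau\rho}-\tfrac12g^{\mu\nu}g^{\rho\sigma}g^{\kappa\tau}-\tfrac12g^{\nu\rho}g^{\mu\kappa}g^{\tau\sigma}+\tfrac12g^{\nu\rho}g^{\mu\sigma}g^{\kappa\tau}.$$

The $\vartheta$ term adds a multiple of $\vartheta_{IJ\cdots}\,d\delta_1A^I\wedge\delta_2A^J\wedge F\wedge\cdots$. The Chern–Simons current is proportional to $\delta_1A\wedge\delta_2A\wedge F\wedge\cdots$ and vanishes at such points.

## III. Entropy of general extremal horizons

Consider a degenerate Killing horizon $\mathbb R\times\mathcal H$, with $\mathcal H$ closed, connected and oriented. As usual, the generator $\partial_v$ preserves the matter fields, and $\partial_v\cdot F^I$ pulls back to zero on the horizon. The near-horizon limit then exists and has the form [18]

$$g=2dv\Big(d\bar r+\bar r\,h+\tfrac12\bar r^2U\,dv\Big)+\gamma,\qquad F^I=d(\bar e^I\bar r\,dv)+B^I. \tag{3.1}$$

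The *horizon data* consist of a metric $\gamma$, a one-form $h$, closed two-forms $B^I$ and functions $U,\bar e^I,\Phi^s$ on $\mathcal H$. We assume no symmetry of these data.

The limit solves the field equations by covariance. It also has the same entropy as the black hole, because the scaling that defines it fixes the surface $v=\bar r=0$ and its binormal.

By [9] there is a function $\Gamma>0$, unique up to scale, for which

$$K_a=\Gamma h_a+\partial_a\Gamma\qquad\text{satisfies}\qquad\nabla_aK^a=0. \tag{3.2}$$

We normalize $\Gamma$ to have mean value one. Put $\bar r=\Gamma r$, $e^I=\Gamma\bar e^I$, $\alpha=|K|^2/\Gamma-\Gamma U$ and $\theta^a=dx^a+K^ar\,dv$. Then

$$g=\Gamma\big(-\alpha r^2dv^2+2\,dv\,dr\big)+\gamma_{ab}\theta^a\theta^b,\qquad F^I=d(e^Ir\,dv)+B^I. \tag{3.3}$$

These fields are invariant under translations of $v$ and under the boost $\hat\zeta_0=(v\partial_v-r\partial_r,\ vre^I)$.

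Let $a$ be the mean value of the function $\alpha$. We introduce the gauge parameters

$$\hat K=(K,e^I),\qquad\hat\eta=\big(\eta,\,-\tfrac12av^2re^I\big),\qquad\hat\xi=\hat\eta-v\hat K, \tag{3.4}$$

where $\eta=-\frac12av^2\partial_v+(1+avr)\partial_r$. We also define the following tensors on $\mathcal H$:

$$\sigma=\mathcal L_K\gamma,\qquad w^I=K\cdot B^I+de^I,\qquad u=K(\log\Gamma),$$

$$D_1=\big(\sigma,\,K(\Phi^s),\,w^I\big),\qquad D=(D_1,\,u,\,\alpha-a). \tag{3.5}$$

Since $K(e^I)=K\cdot w^I$, the variation generated by $\hat K$ is

$$Y\equiv\delta_{\hat K}\phi=\Big(u\Gamma(-\alpha r^2dv^2+2\,dv\,dr)-\Gamma K(\alpha)r^2dv^2+\sigma_{ab}\theta^a\theta^b,\ \ K(\Phi^s),\ \ w^I_a\theta^a\Big). \tag{3.6}$$

The vector $\eta$ preserves $-ar^2dv^2+2\,dv\,dr$, and $\mathcal L_\eta(r\,dv)=dv$. Hence

$$\begin{aligned}\delta_{\hat\eta}\phi&=Z+(2K_a\theta^adv,\ 0,\ e^Idv),\\ \delta_{v\hat K}\phi&=vY+(2K_a\theta^adv,\ 0,\ e^Idv),\end{aligned}\qquad Z=\big(-2\Gamma(\alpha-a)\,r\,dv^2,\ 0,\ 0\big). \tag{3.7}$$

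Subtracting gives

$$X\equiv\delta_{\hat\xi}\phi=Z-vY. \tag{3.8}$$

Thus $\hat K$ and $\hat\xi$ are symmetries if and only if $D=0$. Moreover

$$\partial_v\hat\xi=-a\hat\zeta_0-\hat K. \tag{3.9}$$

For $a\ne0$ the vectors $\partial_v$, $\zeta_0+K/a$ and $\xi$ span $\mathfrak{so}(2,1)$ and commute with $K$. When $D=0$, the two-dimensional factor in (3.3) is $AdS_2$, flat or $dS_2$ according as $a$ is positive, zero or negative.

We now compute the entropy. The symbol $\oint$ denotes integration over $\mathcal H$ at fixed $(v,r)$, with measure $\mathrm{vol}_\gamma$ for functions. It sends spacetime forms to forms on the $(v,r)$ plane and commutes with $d$. With the orientation $dv\wedge dr\wedge\mathrm{vol}_\gamma$, define

$$\oint\mathbf L=f\,dv\wedge dr,\qquad\mathcal Q=-\oint\mathbf Q[\hat K]\Big|_{r=0}.$$

Let $\Delta$ be the $dv$ component of $\oint\mathbf\Theta(X)$ at $v=r=0$.

Apply (2.4) on shell to $\hat\xi$, and take the $dv$ component at $v=r=0$. There $\xi=\partial_r$, so the left side gives $\Delta+f$. The fields do not depend on $v$, so the right side gives $\partial_v\oint\mathbf Q[\hat\xi]=\oint\mathbf Q[\partial_v\hat\xi]$. By (3.9) and (2.5) this equals $-aS_{BH}/2\pi+\mathcal Q$. We obtain

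$$\boxed{\ \frac{a}{2\pi}\,S_{BH}=\mathcal Q-f-\Delta\ } \tag{3.10}$$

for every extremal horizon. We add three comments.

(i). The derivation does not use the form of $\mathbf L_0$, the smallness of $\varepsilon$, or a nearby family of non-extremal solutions. Derivatives of the curvature are allowed, and no term of $\mathbf Q$ has been dropped.

(ii). For the black holes of [5] we have $K=0$, $\Gamma=1$, $\alpha=a=N''(r_H)/2$ and constant $e^I=\tilde e^I$. Then $D=0$ and $\mathcal Q=\tilde e^Iq_I$ with $q_I=-\oint\mathbf\Pi_I$, so (3.10) reduces to (1.2).

(iii). The remainder $\Delta$ is the integral of a linear differential expression in $D$. After integration by parts it is bounded by a multiple of $\|D\|_{L^2}$. It remains to show that the field equations force $D$ to vanish.

## IV. Rigidity of extremal horizons

In this section $\phi$ is a solution of the form (3.3), and Chern–Simons terms are allowed.

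### A. An exact flux identity

Let $\langle\delta_1\phi,\delta_2\phi\rangle$ be the $dv$ component of $\oint\boldsymbol\omega(\delta_1\phi,\delta_2\phi)$ on $r=0$. For a function $\beta(v)$ put $Y_\beta=\delta_{\beta\hat K}\phi$, so that $Y_1=Y$. If $\beta$ has compact support and $\delta\phi$ solves the linearized equations, then

$$\int_{\mathbb R}\langle Y_\beta,\delta\phi\rangle\,dv=0. \tag{4.1}$$

To see this, multiply the parameter $\beta\hat K$ by a compactly supported function of $r$ that equals one near $r=0$. The resulting variation is a compactly supported linearized solution that agrees with $Y_\beta$ near the horizon. Equation (2.6) and Stokes' theorem on $r\ge0$ then give (4.1).

We use (4.1) twice. First take $\delta\phi=\delta_{\hat\eta}\phi=X+Y_v$, which by (3.7) does not depend on $v$. Then $\langle Y_\beta,\delta\phi\rangle=\sum_jc_j\beta^{(j)}$ with constant coefficients, and (4.1) forces $c_0=0$. That is,

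$$\langle Y,X+Y_v\rangle=0.$$

Next, translation invariance and antisymmetry give

$$\langle Y_\beta,Y_{\tilde\beta}\rangle=\sum_{j,l}c_{jl}\,\beta^{(j)}\tilde\beta^{(l)},$$

with constants $c_{jl}=-c_{lj}$. Taking $\delta\phi=Y_v$ in (4.1) yields $(c_{01}-c_{10})\int\beta\,dv=0$. Hence $\langle Y,Y_v\rangle=c_{01}=0$. Combining the two results,

$$\langle X,Y\rangle=0. \tag{4.2}$$

This holds at any value of the coupling.

We evaluate the $\boldsymbol\omega_0$ part of (4.2) at $v=r=0$. There $X=0$, so (2.7) applies with $\nabla X=\nabla Z-dv\otimes Y$. The covectors $p=dr$ and $l=dv$ are null, with $p\cdot l=1/\Gamma$. The metric part of $Y$ is $y=2u\Gamma\,dv\,dr+\sigma$. Writing $t=\gamma^{ab}\sigma_{ab}$, we have

$$y\cdot p=up,\qquad y\cdot l=ul,\qquad\operatorname{tr}y=2u+t,\qquad y_{\mu\nu}y^{\mu\nu}=2u^2+|\sigma|^2.$$

The two contractions we need are therefore

$$\begin{aligned}P^{\mu\nu\rho\sigma\kappa\tau}p_\mu y_{\nu\rho}\,l_\sigma y_{\kappa\tau}&=\Gamma^{-1}\big(-\tfrac12|\sigma|^2+ut+\tfrac12t^2\big),\\ P^{\mu\nu\rho\sigma\kappa\tau}p_\mu y_{\nu\rho}\,p_\sigma l_\kappa l_\tau&=-\tfrac12\Gamma^{-2}\,t.\end{aligned}$$

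The $\vartheta$ term is proportional to $\vartheta_{IJ\cdots}w^I\wedge w^J$, which vanishes because $\vartheta$ is symmetric. Since $\nabla Z=-2\Gamma(\alpha-a)\,p\otimes l\otimes l$, we find

$$\Gamma\,\omega_0^r(X,Y)=\tfrac12|\sigma|^2+G_{st}K(\Phi^s)K(\Phi^t)+\mathcal N_{IJ}\,w^I\!\cdot w^J-t\big(u+\tfrac12t-\alpha+a\big). \tag{4.3}$$

By (3.2), $t=2\nabla_aK^a=0$. The contribution of $\boldsymbol\omega_0$ to $\langle X,Y\rangle$ is $-\oint\Gamma\omega_0^r$. Denoting that of $\boldsymbol\omega_1$ by $\langle X,Y\rangle_1$, equation (4.2) becomes

$$\oint\Big(\tfrac12|\sigma|^2+G_{st}K(\Phi^s)K(\Phi^t)+\mathcal N_{IJ}\,w^I\!\cdot w^J\Big)=\varepsilon\,\langle X,Y\rangle_1. \tag{4.4}$$

At $\varepsilon=0$ this is the integrated form of the divergence identity of [9,12]. For $\varepsilon\neq0$ the right side has no definite sign, but it is *quadratic* in $D$. This is the property we use in place of an energy condition.

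### B. The estimate

Fix a reference metric on $\mathcal H$. We say that the data are *bounded by $M$ in $C^k$* if $\gamma,\gamma^{-1},h,U,\bar e^I,B^I,\Phi^s$ have $C^k$ norms at most $M$. Assume this for some $k$ that is sufficiently large in terms of $m$.

The function $\Gamma$ solves the elliptic equation $\nabla^2\Gamma+\nabla^a(\Gamma h_a)=0$. The Harnack inequality bounds it above and below, and Schauder estimates bound its derivatives. All coefficients below, and as many of their derivatives as we need, are therefore bounded in terms of $M$. We write $C$ for constants that depend on $M$, $\mathcal H$ and the theory, but not on $\varepsilon$. We write $\|\cdot\|_s$ for the Sobolev norms defined by powers of $1-\nabla^2$ on $(\mathcal H,\gamma)$.

We first count derivatives at $v=r=0$. A $j$-th derivative of $Y$ is a linear differential expression in $D$ of order at most $j$. Indeed, the only derivative of $D$ in (3.6) is $K(\alpha)$, and it comes with a factor $r^2$. A $j$-th derivative of $X$ has order at most $j-1$, because one derivative must remove the factor $v$ or $r$ in (3.8).

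It follows that $\langle X,Y\rangle_1$ is the integral of a quadratic expression in $D$ with at most $m-2$ derivatives in total. We move all of them onto one factor by integrating by parts. Then (4.4) gives

$$\|D_1\|_0^2\le C\varepsilon\,\|D\|_0\,\|D\|_{m-2}. \tag{4.5}$$

We next estimate $u$. On the horizon, the tangential components of the spacetime Ricci tensor are $R_{ab}[\gamma]+\nabla_{(a}h_{b)}-\frac12h_ah_b$ [18]. Put $\chi=\log\Gamma$ and use (3.2). The tangential trace of (2.2) is then

$$\begin{aligned}\nabla^2\chi+\tfrac12|\nabla\chi|^2+\tfrac12\Gamma^{-2}\big(|K|^2+\mathcal N_{IJ}e^Ie^J\big)={}&R[\gamma]-V-\tfrac12G_{st}\nabla\Phi^s\!\cdot\!\nabla\Phi^t\\&-\tfrac14\mathcal N_{IJ}B^I_{ab}B^{Jab}-\varepsilon\gamma^{ab}\mathcal T_{ab}.\end{aligned} \tag{4.6}$$

Differentiate this along $K$. We have $K(\chi)=u$, $\mathcal L_K\gamma=\sigma$, $K(e^I)=K\cdot w^I$ and $\mathcal L_KB^I=dw^I$. By covariance $\mathcal L_K\mathcal T=\mathcal T'[Y]$, where a prime denotes linearization. The result is

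$$\mathcal Ou\equiv\nabla^a(\Gamma\nabla_au)-\Gamma^{-1}\big(|K|^2+\mathcal N_{IJ}e^Ie^J\big)u=\mathcal P_2D_1+\varepsilon\,\mathcal P_mD. \tag{4.7}$$

Here and below, $\mathcal P_j$ stands for a linear differential operator of order at most $j$ with bounded coefficients. We also have $\oint\Gamma u=\oint K(\Gamma)=0$.

By the Poincaré inequality, $-\mathcal O$ is coercive on functions $z$ with $\oint\Gamma z=0$. The Lax–Milgram theorem gives such a $z$, and a constant $c$, with $-\mathcal Oz=u+c\Gamma$ and $\|z\|_1\le C\|u\|_0$. Integrating this equation shows that $|c|\le C\|u\|_0$, and elliptic regularity then gives $\|z\|_2\le C\|u\|_0$. Therefore

$$\|u\|_0^2=-\oint z\,\mathcal Ou\le C\|u\|_0\,\|\mathcal Ou\|_{-2}.$$

With (4.7) this yields

$$\|u\|_0\le C\|D_1\|_0+C\varepsilon\|D\|_{m-2}. \tag{4.8}$$

Finally we estimate $\alpha-a$. The variation $X=Z-vY$ solves the linearization of (2.2), so

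$$(\mathrm{Ric}-\mathcal S)'[Z]=(\mathrm{Ric}-\mathcal S)'[vY]+\varepsilon\,\mathcal T'[X]. \tag{4.9}$$

Take the $vb$ component at $v=r=0$, with $b$ tangent to $\mathcal H$. In the metric $g+sZ$, the surface $r=0$ is a Killing horizon of $\partial_v$ with surface gravity $\kappa=s(\alpha-a)$. On any Killing horizon $R_{vb}=-\partial_b\kappa$; this is the geometric identity behind the zeroth law [19]. Also $\mathcal S'[Z]=0$ there, because $\mathcal S$ is algebraic in $g$ and $Z$ vanishes at $r=0$. The left side of (4.9) is thus $-\partial_b\alpha$.

In the first term on the right, one of the at most two derivatives must act on $v$. That term is therefore of first order in $Y$ and does not involve $K(\alpha)r^2$. Hence

$$d\alpha=\mathcal P_1(D_1,u)+\varepsilon\,\mathcal P_{m-1}D. \tag{4.10}$$

Since $\alpha-a$ has mean zero, we can solve $\nabla^2z=\alpha-a$. Pairing $d\alpha$ with $dz$ shows that $\|\alpha-a\|_0\le C\|d\alpha\|_{-1}$, and so

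$$\|\alpha-a\|_0\le C\big(\|D_1\|_0+\|u\|_0\big)+C\varepsilon\|D\|_{m-2}. \tag{4.11}$$

Equations (4.5), (4.8) and (4.11) together give

$$\|D\|_0^2\le C\varepsilon\|D\|_0\|D\|_{m-2}+C\varepsilon^2\|D\|_{m-2}^2.$$

Solving this quadratic inequality gives our central result.

*There is an integer $k$, depending only on $m$, with the following property. For each $M$ there is a constant $C$, independent of $\varepsilon$, such that every near-horizon solution with data bounded by $M$ in $C^k$ satisfies*

$$\boxed{\ \|D\|_0\le C\,\varepsilon\,\|D\|_{m-2}\ } \tag{4.12}$$

Its consequences are as follows.

(i). *Second-order theories.* If $m=2$, then $D=0$ whenever $\varepsilon<1/C$. So $K$ is either zero or a Killing vector preserving all the fields, and the enhanced symmetry is exact. For $a\ne0$, equation (3.10) becomes

$$S_{BH}=\frac{2\pi}{a}\,(\mathcal Q-f). \tag{4.13}$$

This covers Gauss–Bonnet and other Lovelock terms, Horndeski couplings and nonlinear electrodynamics. No expansion in $\varepsilon$ is assumed.

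(ii). *Theories of higher order.* For $m>2$ and $j>m-2$ we have the interpolation inequality $\|D\|_{m-2}\le\|D\|_0^{1-\tau}\|D\|_j^{\tau}$, with $\tau=(m-2)/j$. Hence

$$\|D\|_0\le(C\varepsilon)^{j/(m-2)}\,\|D\|_j. \tag{4.14}$$

Consider any set of solutions whose data stay bounded in every $C^k$ as $\varepsilon\to0$. Their dependence on $\varepsilon$ need not even be continuous. Then $D$, and with it the remainder $\Delta$, vanishes faster than every power of $\varepsilon$.

(iii). *Perturbative solutions.* Let $\mathbf L=\mathbf L_0+\sum_{j\ge1}\varepsilon^j\mathbf L_j$, with each term of finite order, and let the data be formal power series. The operator in the equation for $\Gamma$ has a one-dimensional kernel, and its range consists of the functions of zero integral. The equation is a total divergence, so $\Gamma$ can be found order by order.

The identities above then hold as formal series. Suppose $D$ begins at order $\varepsilon^p$. Order $2p$ of (4.4) shows that the order-$p$ coefficient of $D_1$ vanishes. Order $p$ of (4.7), and then of (4.10), shows the same for $u$ and $\alpha-a$. This is a contradiction, so $D=0$ to all orders. If a family of solutions is analytic in $\varepsilon$, then so is $\Gamma$, and $D$ vanishes identically.

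(iv). *The symmetry need not be exact for $m>2$.* Take $n=3$ and

$$\mathbf L=\big(R+2-\tfrac12(\nabla\Psi)^2\big)\mathrm{vol}_g,\qquad\Psi=\Phi+\frac{8\varepsilon\,\Box\Phi+\varepsilon^2\,\Box^2\Phi}{16(1+\varepsilon)}.$$

This theory belongs to the class of Section II. Its matter Lagrangian is quadratic in $\Psi$, so any locally $AdS_3$ metric of unit radius with $\Psi=0$ is a solution. Choose

$$g=\tfrac14\big[-r^2dv^2+2\,dv\,dr+(dx+r\,dv)^2\big],\qquad x\sim x+2\pi.$$

On functions of $x$ we have $\Box=4(\partial_x^2-\partial_x)$. The modes $\exp(\pm ijx)$ have eigenvalues $-4(j^2\pm ij)$, and both give $\Psi=0$ when $\varepsilon=j^{-2}$. Thus $\Phi=\exp(-j)\cos jx$ defines a sequence of solutions that is bounded in every $C^k$ as $\varepsilon\to0$. Here $K$ is a nonzero multiple of $\partial_x$, so $K(\Phi)\ne0$. The conclusion of (ii) therefore cannot be strengthened to $D=0$.

## V. Entropy function and attractor mechanism

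We now take a solution with $D=0$, either exact or formal, as provided by remarks (i) and (iii) of Section IV. We assume $a>0$ (at leading order, in the formal case), which generalizes $N''(r_H)>0$. Rescaling $r$ multiplies $\Gamma$, $\hat K$ and $a$ by a common constant, so we may set $a=1$.

To define the charges we need a torus that contains $\hat K$. Write $A^I=b^I+e^Ir\,dv$, where $b^I$ is a connection on a principal torus bundle $\mathcal B\to\mathcal H$. This bundle encodes the magnetic charges. The pair $\hat K$ is the gauge-invariant vector field on $\mathcal B$ that projects to $K$ and has $b^I(\hat K)=e^I$. Since $\mathcal L_{\hat K}b^I=w^I$, it is a Killing vector of

$$\hat\gamma=\gamma+\sum_Ib^Ib^I,$$

and it preserves $\Gamma$ and $\Phi^s$. For an exact solution, let $T$ be the closure of the group generated by $\hat K$ and the structure group. It is a torus, because the isometry group of $\hat\gamma$ is compact.

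For a formal solution we obtain a torus independent of $\varepsilon$ in three steps. The first is a formal version of Ebin's slice argument [20]. Let $\mathfrak g$ be the compact Lie algebra of gauge-invariant Killing vectors of the leading metric $\hat\gamma_0$.

*Step 1.* The equation $\operatorname{div}_0\mathcal L_y\hat\gamma_0=-\operatorname{div}_0\hat\gamma_j$ has a solution $y$, since its source is orthogonal to the Killing vectors. By averaging, $y$ can be taken gauge invariant. Successive automorphisms $\exp(\varepsilon^jy)$ therefore achieve $\operatorname{div}_0\hat\gamma=0$.

Split $\hat K=K'+K''$, with coefficients in $\mathfrak g$ and in its orthogonal complement respectively. The operator $\mathcal L_{K'}$ commutes with $\operatorname{div}_0$, so $\operatorname{div}_0\mathcal L_{K''}\hat\gamma=0$. The leading coefficient of $K''$ is then a Killing vector of $\hat\gamma_0$, and so vanishes. Thus $\hat K=\sum_j\varepsilon^jK_j$ with all $K_j\in\mathfrak g$.

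*Step 2.* Suppose all the coefficients lie in the centralizer $\mathfrak z$ of $K_0,\dots,K_{p-1}$, which is trivially true for $p=0$. By compactness, $\mathfrak z=\ker\operatorname{ad}K_p\oplus\operatorname{im}\operatorname{ad}K_p$. For $y\in\mathfrak z$ and $j>p$, conjugation by $\exp(\varepsilon^{j-p}y)$ shifts $K_j$ by $[y,K_p]$ and leaves lower coefficients unchanged. We can therefore make every coefficient commute with $K_p$ as well. A conjugation is needed only when the dimension of the centralizer drops, which happens for finitely many $p$. In the end all the $K_j$ commute.

*Step 3.* Let $T$ be the closure of the group generated by the $K_j$ and the structure group. A Fourier component of the data with $T$-weight $\mu$ is annihilated by $\sum_j\varepsilon^j\mu(K_j)$. If the component is nonzero, then $\mu(K_j)=0$ for all $j$. The weight $\mu$ also vanishes on the gauge directions, so $\mu=0$. The data are therefore $T$-invariant.

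With $T$ in hand, the construction follows [2,6,7]. We include the argument because $\mathcal H$ and $T$ are now arbitrary. Let $\mathcal C_T$ be the space of off-shell configurations (3.3) with $\alpha=1$, with $T$-invariant $(\Gamma,\gamma,b^I,\Phi^s)$, and with $\hat K=k$ in the Lie algebra $\mathfrak t$ of $T$. Every such configuration has $D=0$. Its charges are

$$j(y)=-\oint\mathbf Q[y]\Big|_{r=0},\qquad y\in\mathfrak t,$$

so that $\mathcal Q=j(k)$.

For a variation within $\mathcal C_T$, the one-form $\oint\mathbf\Theta(\delta\phi)$ is smooth and invariant under translations and boosts. It therefore equals $c\,r\,dv$ for some constant $c$, and

$$(\delta f+c)\,dv\wedge dr=\oint\mathbf E\,\delta\phi.$$

To find $c$, vary the identity $\delta_{\hat\xi}\phi=0$, where $\hat\xi=\eta-vk$ on $\mathbb R^2\times\mathcal B$. This gives $\mathcal L_\xi\delta\phi=\delta_{v\delta k}\phi$. Applying $\mathcal L_\eta$ to $c\,r\,dv$ and using (2.4), we get

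$$c\,dv=\oint\mathbf\Theta(\delta_{v\delta k}\phi)=d\oint\mathbf Q[v\,\delta k]+v\oint\mathbf C[\delta k].$$

The Lagrangian term drops out because $\delta k$ is tangent to $\mathcal H$. At $v=r=0$ this says $c=-j(\delta k)$. Hence

$$\big(\delta f-j(\delta k)\big)\,dv\wedge dr=\oint\mathbf E\,\delta\phi. \tag{5.1}$$

For prescribed charges $\mathcal J\in\mathfrak t^*$ we define the entropy function on $\mathcal C_T$ by

$$\mathcal E=2\pi\big(\mathcal J(k)-f\big)=2\pi\big(k^iJ_i+k^Iq_I-f\big). \tag{5.2}$$

The second form uses a basis of $\mathfrak t$ consisting of rotations and gauge generators. The $k^I$ are the electric fields of (1.1).

Evaluate (5.1) at $v=r=0$, where $\delta\phi$ does not involve $\delta k$. Stationarity of $\mathcal E$ with respect to $k$ is then equivalent to $j=\mathcal J$. The Euler–Lagrange expressions are $T$-invariant. So stationarity with respect to $\Gamma,\gamma,b^I,\Phi^s$ is equivalent to the $vr$ and $ab$ Einstein equations, the tangential Maxwell equations and the scalar equations on this surface.

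All other components of the field equations have nonzero boost weight and vanish there automatically. The flows of $\xi$ and $\partial_v$ are symmetries and carry this surface over the whole spacetime. The critical points of $\mathcal E$ are thus exactly the solutions in $\mathcal C_T$ with charges $\mathcal J$. Together with (4.13), this proves the following.

*Every extremal horizon with $a>0$ covered by remark (i) or (iii) of Section IV is, for some torus $T$, a critical point of (5.2). The critical value is its Wald entropy.*

The asymptotic moduli do not appear in (5.2). Along any smooth family of solutions in $\mathcal C_T$ we therefore have

$$dS_{BH}=2\pi\Big(k^i\,dJ_i+k^I\,dq_I-\frac{\partial f}{\partial\varepsilon}\,d\varepsilon\Big). \tag{5.3}$$

At fixed charges and coupling the entropy is constant along the family, which is the attractor mechanism. The horizon fields are also fixed, up to gauge, when the critical point is isolated modulo gauge transformations. At fixed charges, the first correction to the entropy is $-2\pi\varepsilon f_1$, where $f_1$ is the integral of $\mathbf L_1$ on the uncorrected horizon.

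## VI. Conclusion and discussion

We have extended the formula of Cai and Cao to every extremal horizon with compact cross-section, in the form

$$\frac a{2\pi}S_{BH}=\mathcal Q-f-\Delta.$$

The remainder $\Delta$ is linear in the deviation $D$ from the enhanced symmetry, and the field equations imply $\|D\|_0\le C\varepsilon\|D\|_{m-2}$. Both therefore vanish exactly in weakly coupled second-order theories, and to all orders in general.

This removes the rotational symmetries assumed in [8] and carries the rigidity theorems of [9–13] beyond the null energy condition. It also shows that the symmetry assumed in [2,5–7] for the $AdS_2$ factor excludes no perturbative solution with $a>0$. In four dimensions, for example, every perturbative spherical extremal horizon with $K\ne0$ is axisymmetric.

The results have some limits. They concern the horizon only: we have not shown that $K$ extends to the exterior, or that a given critical point is realized by a black hole. The constant $C$ depends on bounds for the horizon data, so (4.12) gives no information about black holes whose size is set by the corrections, although (3.10) and (4.2) still hold for them. Chern–Simons terms are covered by the rigidity estimate but not by the entropy formula. Charged matter, non-Abelian fields and higher forms, which are treated at the two-derivative level in [12], have not been included. The derivation of (4.2) uses only gauge invariance and the variational origin of the field equations, so it is a natural starting point for these cases.
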